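# Planar graphs have union page number and local track number at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar graphs can require four pages in a book embedding, and four tracks in a representation by intervals. We show that in both settings three suffice at each vertex. Every planar graph has union page number, and hence local page number, at most 3. Every planar graph also has local track number at most 3. All three bounds are sharp. This solves a problem of Merker and Ueckerdt and answers a question of Knauer and Ueckerdt. Both proofs use the decomposition of 2-sided near-triangulations that Gonçalves, Isenmann and Pennarun introduced for L-shaped representations.

## 1. Introduction

### Page numbers

Fix a linear order of the vertices of a graph $G$. Edges $uv$ and $xy$ *cross* if $u<x<v<y$. A *book embedding* is a vertex order together with a partition of the edges into crossing-free *pages*. The *page number* $\mathrm{pn}(G)$ is the least possible number of pages. Merker and Ueckerdt [8] introduced two relaxations.

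- The *local page number* $\mathrm{pn}_\ell(G)$ is the least $k$ for which $G$ has a book embedding in which every vertex has edges on at most $k$ pages.
- The *union page number* $\mathrm{pn}_u(G)$ is the least $k$ for which $G$ has a vertex order and a $k$-colouring of its edges in which every monochromatic connected component is crossing-free.

Giving each component its own page shows that $\mathrm{pn}_\ell\le\mathrm{pn}_u\le\mathrm{pn}$.

Yannakakis [10] proved that planar graphs have page number at most 4. Merker and Ueckerdt [8, Theorem 2] found a planar graph with $\mathrm{pn}_\ell=3$. They posed the problem of improving the bounds
$$3\le \max_{G\text{ planar}}\mathrm{pn}_\ell(G)\le \max_{G\text{ planar}}\mathrm{pn}_u(G)\le \max_{G\text{ planar}}\mathrm{pn}(G)\le 4 .$$
Bekos et al. [1] and Yannakakis [11] then showed that the last maximum is 4. To my knowledge, 4 has remained the best upper bound for the other two. We determine both.

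**Theorem 1.** *Every planar graph $G$ satisfies $\mathrm{pn}_\ell(G)\le\mathrm{pn}_u(G)\le 3$. Hence both parameters have maximum exactly 3 over planar graphs.*

### Track numbers

The *track number* $t(G)$ is the least number of interval graphs whose union is $G$. The *local track number* $t_\ell(G)$ is the least $k$ such that $G$ is a union of any number of interval graphs, with each vertex in at most $k$ of them. The *interval number* $i(G)$ is the least $k$ such that $G$ is the intersection graph of unions of $k$ intervals on one line. We have $i\le t_\ell\le t$.

Over planar graphs, the maximum of $t$ is 4, by Gonçalves [3] and Gonçalves and Ochem [5]. The maximum of $i$ is 3, by Scheinerman and West [9]. Guégan, Knauer, Rollin and Ueckerdt [6] found a flaw in the original proof of that upper bound and gave a new proof.

Knauer and Ueckerdt [7] proved $t_\ell\le3$ for planar graphs that are bipartite or have treewidth at most 3. They asked for the maximum over all planar graphs [7, Question 19] and expected it to be 4. The question is repeated in [6], where it is left open even for 4-connected triangulations.

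**Theorem 2.** *Every planar graph $G$ satisfies $t_\ell(G)\le 3$.*

This is sharp because some planar graphs have interval number 3 [9]. It also strengthens the bound $i\le 3$.

### Method

Gonçalves, Isenmann and Pennarun [4] dismantle a triangulation without separating triangles while keeping its boundary split into two induced paths. They handle separating triangles by reserving a private region for each face, an idea from [2]. We follow this plan. The new ingredients are the invariants carried through the decomposition and the objects reserved for the faces: *probes* in Section 3 and *ports* in Section 4. These two sections are independent of each other.

## 2. The decomposition

A *triangulation* is a simple plane graph all of whose faces are triangles. We allow $K_3$. It is standard that every planar graph is an induced subgraph of a triangulation. A triangle is *separating* if it has vertices both inside and outside.

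A *patch* is a 2-connected simple plane graph with triangular inner faces and no separating triangle, whose outer cycle is written $a_1\dots a_p\,b_q\dots b_1$ in such a way that the paths
$$A=(a_1,\dots,a_p),\qquad B=(b_1,\dots,b_q)$$
are nonempty and induced. These are the 2-sided near-triangulations of [4]. We also regard a single edge $a_1b_1$ as a patch.

We call $A$ and $B$ the *sides*, $a_1$ and $b_1$ the *roots*, and $a_1b_1$ the *root edge*. A non-root boundary vertex $v$ has a *predecessor* $v^-$ on its side: $a_i^-=a_{i-1}$ and $b_j^-=b_{j-1}$.

The next lemma is from [4]. We include a proof for completeness.

**Lemma 3.** *Every patch $P$ other than an edge admits one of the following operations.*

**Removal of $d=a_p$, where $p\ge2$.** *The neighbours of $d$ in rotation order are $u_0=b_q,u_1,\dots,u_r,d^-$, where $r\geq 0$ and $u_1,\dots,u_r$ are inner vertices. The graph $P-d$ is a patch with sides $(a_1,\dots,a_{p-1})$ and $(b_1,\dots,b_q,u_1,\dots,u_r)$.*

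**Removal of $d=b_q$, where $q\ge 2$.** *This is the same with the two sides exchanged.*

**Cut, where $p,q\ge2$.** *There is an inner face $a_pb_qx$, where $x$ is an inner vertex adjacent to some $a_i$ with $i<p$ and some $b_j$ with $j<q$. The patch $P$ splits into this face and three patches:*

- *$P_0$, with sides $(a_1,\dots,a_i,x)$ and $(b_1,\dots,b_j)$;*
- *$P_a$, with sides $(a_i,\dots,a_p)$ and $(x)$;*
- *$P_b$, with sides $(x)$ and $(b_j,\dots,b_q)$.*

*Proof.* Call $a_p$ *blocked* if it is joined to some $b_j$ with $j<q$, either by an edge or by a two-edge path through an inner vertex. Define this symmetrically for $b_q$.

Suppose $p\ge2$ and $d=a_p$ is not blocked. Since $A$ is induced, all neighbours of $d$ other than $b_q$ and $d^-$ are inner. None of these inner neighbours is adjacent to any $b_j$ with $j<q$. An edge $u_ku_l$ with $l\ge k+2$ would form with $d$ a triangle separating $u_{k+1}$ from $d^-$. So the new side is induced, and $d$ can be removed. The same argument applies to $b_q$.

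If $q=1$ then $a_p$ is not blocked, and if $p=1$ then $b_q$ is not blocked. We may therefore assume that $p,q\ge2$ and both vertices are blocked. The ends of the two blocking paths alternate on the outer cycle, so the paths share their middle vertex $x$. The triangle $a_pb_qx$ has $a_1$ outside it, so it bounds a face. Choose the neighbours $a_i$ and $b_j$ of $x$ with $i$ and $j$ minimal. Then all six listed sides are induced. ∎

A removal deletes the faces $du_{k-1}u_k$ for $1\le k\le r$ and the face $du_rd^-$.

In a cut, the non-root vertices of $P_0,P_a,P_b$ partition the non-root vertices of $P$. Their non-root edges, together with $a_pb_q$, partition the non-root edges of $P$.

If one side of a patch is a single vertex, the only available operation is removal from the other side.

Finally, let $G\ne K_3$ be a triangulation with outer triangle $ghc$. Its *core* $T$ is obtained by deleting all vertices that lie inside separating triangles. The core is a triangulation with at least four vertices and no separating triangle. We regard it as a patch with sides $A=(h)$ and $B=(c,g)$. Each inner face $f$ of $T$ bounds a triangulation $G_f\subseteq G$ with fewer vertices than $G$.

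## 3. Union page number

### 3.1 Layouts, probes and stubs

A *layout* of a multigraph is a linear order of its vertices together with a colouring of its edges by three colours. A *$\kappa$-component* is a connected component of the spanning subgraph of colour $\kappa$; it may be a single vertex. In this section, "component" always means a monochromatic component. A layout is *good* if all its components are crossing-free. Deleting vertices or edges preserves goodness.

A vertex $v$ is *exposed* in a subgraph $K$ if $K$ has no edge $uw$ with $u<v<w$. It is *$\kappa$-exposed* if it is exposed in its own $\kappa$-component.

**Observation 4.** *Let $K$ and $K'$ be crossing-free and share exactly one vertex $w$. Suppose that $w$ is exposed in $K$ and that all of $K'-w$ precedes all of $K$. Then $K\cup K'$ is crossing-free. Exposed vertices of $K'$ stay exposed, and so do exposed vertices $v\ge w$ of $K$.*

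Indeed, an edge of $K'$ could cross an edge of $K$ only if the former ended at $w$ and the latter passed over $w$. No edge of $K$ passes over a vertex of $K'$, and no edge of $K'$ passes over a vertex $v\geq w$.

We use two kinds of auxiliary vertices.

A *probe* for a triangular face is a new vertex $z$ with exactly four edges. For some naming $g,h,c$ of the vertices of the face and some naming $\lambda,\mu,\nu$ of the three colours, these edges are:

- $zg$ and $zh$, of colour $\lambda$;
- $zc$, of colour $\mu$;
- a second edge $zg$, of colour $\nu$.

We say that the probe has *type* $(g,h,c;\lambda,\mu,\nu)$. It will eventually be replaced by everything inside that face.

A *stub* for a non-root boundary vertex $v$ is a new vertex $s_v$ placed immediately after $v$. It has exactly two edges, $s_vv$ and $s_vv^-$, both of the same colour as $vv^-$.

### 3.2 Laying out a patch

**Proposition 5.** *Let $P$ be a patch, and name the colours $(\alpha,\beta,\gamma)$ in any order. There is a good layout of $P$ minus its root edge, together with a probe for every inner face and a stub for every non-root boundary vertex, with the following properties.*

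**(L1)** *The roots are the last two vertices. All edges at $a_1$ have colour $\alpha$, and all edges at $b_1$ have colour $\beta$. The first vertex is $a_p$ or $b_q$.*

**(L2)** *The path $A$ has colour $\alpha$, we have $a_p<\dots<a_1$, and every $a_k$ is $\alpha$-exposed. The same holds for $B$ with colour $\beta$.*

**(L3)** *For $2\le k\le p$, the vertex $a_k$ is exposed in one of its three components, denoted $S_k$, which contains no root and none of $a_{k+1},\dots,a_p$.*

We call the $\alpha$-component containing $A$ and the $\beta$-component containing $B$ the *main* components. No $S_k$ is main. By (L1), no component contains both roots, so the relative order of the two roots is irrelevant.

*Proof.* We use induction on the number of inner faces. The case of an edge is trivial. Otherwise apply Lemma 3.

**Removal of $d=a_p$.** Take a layout of $P-d$ with colours $(\alpha,\beta,\gamma)$. Place three new vertices $d<s_d<z$ before it, and add these edges:

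| colour | new edges |
|---|---|
| $\alpha$ | $dd^-,\ ds_d,\ s_dd^-,\ zd^-$ |
| $\beta$ | $du_0,\dots,du_r,\ dz,\ zu_r$ |
| $\gamma$ | $dz,\ ds_{u_1},\dots,ds_{u_r}$ |

For $1\le k\le r$, also add a second edge $u_ks_{u_k}$, of colour $\alpha$. Each such edge joins consecutive vertices and only attaches a leaf to a component. It therefore affects neither goodness nor exposure, and we ignore these edges in the checks below.

Now $s_d$ is a stub for $d$. The vertex $z$ is a probe of type $(d,u_r,d^-;\beta,\alpha,\gamma)$. Each former stub $s_{u_k}$ with $k\geq1$ is a probe of type $(u_k,u_{k-1},d;\beta,\gamma,\alpha)$. So every new face has a probe.

We check goodness one colour at a time.

- The four new $\alpha$-edges form a crossing-free graph attached to the main $\alpha$-component at the exposed vertex $d^-$. Observation 4 applies.
- The new $\beta$-edges meet the old layout only at $u_r<\dots<u_0$. These are exposed vertices of the main $\beta$-component, so no old edge of that component is crossed. All the new $\beta$-edges contain $d$, except $zu_r$, which is nested under each $du_k$. So they do not cross each other.
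- The new $\gamma$-edges form a star. It is a whole component, since the stubs had no $\gamma$-edges.

Property (L1) is immediate. The new $\alpha$-edges end at or before $d^-$, and the new $\beta$-edges end at or before $u_0=b_q$. This gives (L2). For (L3), let $S_p$ be the new $\gamma$-star. The old components $S_2,\dots,S_{p-1}$ are not main, so they receive no edge from the table and still satisfy (L3).

**Removal of $d=b_q$.** Use the same construction with $(A,\alpha)$ and $(B,\beta)$ exchanged. Goodness, (L1) and (L2) follow as above. For (L3), keep the components $S_2,\dots,S_p$ of the layout of $P-d$. Again they receive no edge from the table.

**Cut.** Take a layout $\Lambda_0$ of $P_0$ with colours $(\alpha,\beta,\gamma)$, and delete the stub $s_x$. Let $S$ be the component that (L3) provides for $x$, and let $\sigma$ be its colour. The $\alpha$-component of $x$ contains $a_1$, so $\sigma\ne\alpha$. Let $\tau$ be the colour different from $\alpha$ and $\sigma$.

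Take a layout $\Lambda_a$ of $P_a$ with colours $(\alpha,\sigma,\tau)$, and a layout $\Lambda_b$ of $P_b$ with colours $(\alpha,\beta,\gamma)$. Let $N_a$ and $N_b$ be their vertex sequences with the roots omitted. By (L1), $N_a$ begins with $a_p$ and $N_b$ begins with $b_q$.

With a new vertex $z$, use the order
$$N_a,\quad z,\quad N_b,\quad \Lambda_0 .$$
Starting from $\Lambda_0$, add the edges in four steps. Each step preserves goodness.

1. *Add the edges of $\Lambda_b$.* Its main $\alpha$-component attaches to that of $\Lambda_0$ at $x$. Its main $\beta$-component attaches to that of $\Lambda_0$ at $b_j$. Observation 4 applies to both. By (L1), all other edges of $\Lambda_b$ lie in components contained in $N_b$. The component $S$ is not main, so it is unchanged.

2. *Add $zx$ and $zb_q$ in colour $\alpha$, and a second edge $zb_q$ in colour $\sigma$.* The edge $xb_q$ has colour $\alpha$ by (L1) for $\Lambda_b$, so no two old components are merged. The vertex $x$ is still $\alpha$-exposed, and $z,b_q$ are consecutive. So no component acquires a crossing.

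3. *Add the edges of $\Lambda_a$.* Its main $\alpha$-component attaches at $a_i$. This vertex is still $\alpha$-exposed, because all $\alpha$-edges added so far end at or before $x$, and $x<a_i$. Its main $\sigma$-component attaches to $S$ at $x$, which is exposed in $S$. Observation 4 applies to both. All other edges of $\Lambda_a$ lie in components contained in $N_a$.

4. *Add $a_pb_q$ and $a_pz$ in colour $\tau$.* The roots of $P_a$ have no $\tau$-edges in $\Lambda_a$, and $z$ has no $\tau$-edge yet. Hence the $\tau$-component of $a_p$ lies inside $N_a$, while that of $b_q$ contains only vertices $\ge b_q$. Since $a_p$ is the first vertex, the two new edges cross no edge of either component.

The vertex $z$ is a probe of type $(b_q,x,a_p;\alpha,\tau,\sigma)$. All other required probes and stubs come from the three smaller layouts.

The first vertex is $a_p$. The root $a_1$ can gain only $\alpha$-edges, and $b_1$ only $\beta$-edges. So (L1) holds.

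The order and colours of the sides are as (L2) requires. Their exposure after Steps 1–3 follows from Observation 4 and the following two facts. The edge $zx$ passes over no vertex of $A$. If $\sigma=\beta$, Step 3 extends $S$ and not the main $\beta$-component. Finally, if $\tau=\beta$, every edge that joins the main $\beta$-component in Step 4 ends at or before $b_q$. So (L2) holds.

For (L3) there are three cases.

- Let $2\le k\le i$. The component $S_k$ of $\Lambda_0$ contains neither a root nor $x$. It is therefore neither main nor equal to $S$, and it is unchanged. In particular, it contains no vertex of $N_a$.
- Let $i<k<p$. The component that (L3) provides for $a_k$ in $\Lambda_a$ contains none of $a_i,x,a_{k+1},\dots,a_p$. It lies inside $N_a$ and is unchanged.
- Let $k=p$. Take the $\gamma$-component of $a_p$. It contains no root by (L1), and the first vertex is exposed in every component. ∎

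### 3.3 Replacing the probes

**Proposition 6.** *Let $G$ be a triangulation with outer triangle $ghc$, and name the colours $\lambda,\mu,\nu$ in any order. Then $G$ minus the edges $gc$ and $hc$ has a good layout in which:*

- *$g$ is the first vertex, and $h,c$ are the last two;*
- *all edges at $h$, including $gh$, have colour $\lambda$;*
- *all edges at $c$ have colour $\mu$;*
- *no edge at $g$ has colour $\mu$.*

*Proof.* We use induction on $|V(G)|$. The case $G=K_3$ is trivial.

Otherwise apply Proposition 5 to the core $T$, with sides $(h)$ and $(c,g)$ and with $(\alpha,\beta,\gamma)=(\lambda,\mu,\nu)$. The only operation available on $T$ is the removal of $g$. By the construction for a removal, $g$ is first and its only $\mu$-edges are $gc$ and $gs_g$. Delete the edge $gc$ and the stub $s_g$. The four listed conditions now hold.

We replace the probes one at a time. Let $z$ be the probe of a face $f$, of type $(g',h',c';\lambda',\mu',\nu')$. By induction, take a layout $\Lambda_f$ for $G_f$ with this naming of its outer vertices and of the colours. Let $N$ be its sequence of inner vertices, which may be empty.

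Replace $z$ by $N$ or by the reverse of $N$. Choose the direction so that the cyclic order on $N\cup\{g',h'\}$ agrees with that in $\Lambda_f$, up to reversal. This is possible because $N$ is consecutive in both orders. Add all edges of $G_f$ that have an end in $N$, coloured as in $\Lambda_f$.

Contracting $N$ to $z$ turns every new edge into a loop or into a former edge of the probe with the same colour. This has two consequences. No old vertex gains a new colour, so the four conditions persist. Also, every new component is mapped into a single old component.

Suppose that two edges of one new component cross.

*Case 1: at most one of them has an end in $N$.* Since $N$ is consecutive, neither edge has both ends in $N$, and the two edges still cross after the contraction. Their images lie in one old component, a contradiction.

*Case 2: both have an end in $N$.* Their ends outside $N$ lie in $\{g',h'\}$, in $\{c'\}$, or in $\{g'\}$, according as their colour is $\lambda'$, $\mu'$ or $\nu'$. Crossing depends only on the cyclic order up to reversal, so the two edges also cross in $\Lambda_f$. They therefore lie in different components of $\Lambda_f$.

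In each colour, at most one component of $\Lambda_f$ contains both an edge and an outer vertex. For the colour $\lambda'$ this uses the edge $g'h'$. So one of our two components of $\Lambda_f$ lies entirely in $N$. It is then a whole component of the new layout and does not contain the other edge, a contradiction.

Thus every replacement preserves goodness. After all probes have been replaced, we have the required layout. ∎

**Proof of Theorem 1.** Extend the given planar graph to a triangulation. Add a new vertex $c$ in the outer face, joined to the three outer vertices, so that $c$ lies on the new outer triangle. Apply Proposition 6 and restrict the layout to the original graph. This gives $\mathrm{pn}_u\le3$. Sharpness is [8, Theorem 2]. ∎

## 4. Local track number

### 4.1 Windows and ports

A *track* is a copy of the real line. We assign nondegenerate closed intervals to vertices, with at most one interval per vertex on each track. Intervals may meet only if their vertices are adjacent, and the edge is then *represented*. We must represent every edge using at most three intervals per vertex.

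A *window for* a vertex set $U$ is a nonempty open interval of a track, every point of which is covered by exactly the vertices of $U$. A window for $\{v\}$ is also called a window for $v$.

A *port of* a vertex $g$ is a point of a track with a window for $g$ immediately on one side. Immediately on the other side it must have one of the following:

- a window for $\emptyset$, in which case the port is *free*;
- a window for $\{g,h\}$, in which case it is an *$h$-port*.

Windows and free ports correspond to the displayed portions and broken ends used in [6, 9].

A triangle is *ready* if its vertices are named $g,h,c$ and we have chosen a free port or an $h$-port of $g$ on a track $L(g)$, a window for $h$ on a track $L(h)$, and a window for $c$ on a track $L(c)$, such that:

**(R1)** $L(g)\ne L(c)$, and if the port is free then also $L(g)\ne L(h)$;

**(R2)** if $L(h)=L(c)$, then this track has a window for $\{h,c\}$.

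We add intervals in only three ways.

- A *fresh interval* is placed alone on a new track. Its ends are two free ports. We call one *reserved* and the other *spare*.
- A *dot* is a very short interval placed strictly inside a window.
- A *fan*, defined below, is placed in a very small neighbourhood of a port, and uses up that port.

Dots and fans are always chosen small enough that all other ports survive and that part of every window survives. The windows and ports we choose never involve dots, so a dot may later be moved without harming them.

### 4.2 Fans

Consider the removal of a vertex $d$ with neighbours $u_0,\dots,u_r,d^-$, where $r\ge1$ and $u_1,\dots,u_r$ have no intervals yet. Suppose we are given a free port or a $u_0$-port of $d$ on a track $L(d)$. Suppose also that $u_0$ and $d^-$ have windows on tracks $L(u_0)$ and $L(d^-)$, and that
$$L(d)\neq L(d^-),\qquad\text{and}\qquad L(d)\ne L(u_0)\ \text{ if the port is free.}\tag{1}$$

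Choose coordinates on $L(d)$ so that the port is at $0$, the interval $(-3r,0)$ is a window for $d$, and $(0,3)$ is the window on the other side. For $1\le k\le r$, give $u_k$ the interval
$$I_k=[\,1-3k,\ 5-3k\,].$$
Thus $I_1=[-2,2]$, $I_2=[-5,-1]$, $I_3=[-8,-4]$, and so on. These intervals form the *fan*. They represent the edges $du_1,\dots,du_r$ and the path $u_1\dots u_r$. At a $u_0$-port they also represent $u_0u_1$. They create no other intersections.

Next give each $u_k$ a second interval, and define a track $L(u_k)$.

- If $k=1$ and the port is free, give $u_1$ a dot in the window for $u_0$. This represents $u_0u_1$, and by (1) the dot is not on $L(d)$. Set $L(u_1)=L(d)$, and reserve the free port $2$ for $u_1$.
- In every other case, give $u_k$ a fresh interval, and let $L(u_k)$ be its track.

Each $u_k$ now has two intervals on different tracks. On $L(u_k)$ it has a window and a reserved free port.

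**Lemma 7.** *After this construction, the faces $du_{k-1}u_k$ for $1\le k\le r$ and the face $du_rd^-$ are ready. They use distinct new ports, none of them reserved.*

*Proof.* For each vertex $v$ involved we use a window on $L(v)$.

First consider a face $du_{k-1}u_k$ in which $u_k$ has a fresh interval. Take $g=u_k$ with its spare port. Its track is new, so (R1) holds. The equality $L(d)=L(u_{k-1})$ can occur in only two cases.

- The port used by the fan is free and $k=2$. Then $(-1,0)$ is a window for $\{d,u_1\}$.
- The port used by the fan is a $u_0$-port and $k=1$. Then $(2,3)$ is a window for $\{d,u_0\}$.

So (R2) holds.

Next consider the face $du_0u_1$ when the fan uses a free port. The point $0$ has become a $d$-port of $u_1$. Take $(g,h,c)=(u_1,d,u_0)$. Then $L(g)=L(h)\ne L(c)$ by (1), so (R1) and (R2) hold.

Finally consider $du_rd^-$. The point $1-3r$ is a $u_r$-port of $d$. Take $(g,h,c)=(d,u_r,d^-)$. By (1), $L(d^-)$ differs from $L(d)$. It also differs from $L(u_r)$, which is either $L(d)$ or new. So (R1) and (R2) hold. ∎

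### 4.3 Filling a ready triangle

**Proposition 8.** *Let $T\ne K_3$ be a triangulation without separating triangles. Suppose that its outer triangle $ghc$ is represented and ready, and that its inner vertices have no intervals. Then all inner edges of $T$ can be represented by giving each inner vertex at most three intervals, on distinct tracks. This can be done so that all inner faces become ready, with distinct new ports. The only old port used up is that of $ghc$.*

*Proof.* We follow the decomposition of $T$, with sides $(h)$ and $(c,g)$. When a vertex $v$ reaches the boundary, it receives a *home track* $L(v)$, which never changes. The home tracks of $g,h,c$ are the given tracks $L(g),L(h),L(c)$.

Call a patch arising in the decomposition *prepared* if its side edges are represented, its inner vertices have no intervals, and the following conditions hold.

**(P1)** Every boundary vertex $v$ has a window on $L(v)$. These tracks are pairwise distinct, except that $h$ and $c$, if they are the roots, may share one.

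**(P2)** Every non-root boundary vertex $v$ has exactly two intervals. One lies on $L(v)$ and has a reserved free port. The other lies on a track $M(v)\ne L(v)$, and it is either a fan interval or a dot in a window for $v^-$ on $L(v^-)$.

**(P3)** If $M(v)$ is the home track of a boundary vertex, then it is the home track of a vertex earlier than $v$ on the side of $v$. Here "earlier" means closer to the root.

The first operation on $T$ removes $d=g$, with $u_0=h$, $d^-=c$ and $r\ge1$. Place a fan at the given port. Condition (1) is exactly (R1). By Lemma 7, the inner faces at $g$ become ready.

The patch $T-g$ is then prepared. Conditions (P1) and (P2) follow from the construction and (R1). For (P3), there are two cases.

- If the port was free, then $M(u_1)=L(h)$ and $M(u_k)=L(u_1)$ for $k\ge2$.
- If it was an $h$-port, then $M(u_k)=L(g)$ for all $k\geq 1$. This track is neither new nor equal to $L(c)$. So the only boundary vertex of $T-g$ whose home it can be is $h$.

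It remains to prove the following claim, which we do by induction on the number of inner faces.

*Claim. Every prepared patch $P$ can be completed. That is, all its non-root edges can be represented and all its inner faces made ready with distinct ports. The roots receive no new intervals. Every other vertex ends with at most three intervals, on distinct tracks. The only existing ports used up or assigned to faces are those reserved for the non-root boundary vertices of $P$.*

There is nothing to do if $P$ is an edge. Otherwise apply Lemma 3.

**Removal of $d$.** We first represent the edge $du_0$. By (P1), $L(u_0)\ne L(d)$. If also $L(u_0)\ne M(d)$, give $d$ its third interval: a dot in a window for $u_0$ on $L(u_0)$.

Suppose instead that $L(u_0)=M(d)$. We call this the *exceptional case*. By (P3), this track is also the home of a vertex on the side of $d$. By (P1), it follows that $u_0\in\{h,c\}$ and $M(d)=L(h)=L(c)$.

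Throughout the present construction, fans and home tracks of inner vertices of $T$ lie only on $L(g)$ or on new tracks. By (R1), $L(c)$ is not such a track. So (P2) shows that the interval of $d$ on $M(d)$ is a dot in a window for $d^-$, and that $\{d^-,u_0\}=\{h,c\}$. Move this dot into the window for $\{h,c\}$ provided by (R2). It now represents both $dd^-$ and $du_0$.

In either case $du_0$ is represented, and $d$ receives no further interval.

If $r=0$, assign the reserved port of $d$ to the face $du_0d^-$. This face is ready by (P1), together with the window for $\{h,c\}$ if its other two vertices share a home track. The patch $P-d$ is clearly prepared.

If $r\ge1$, place a fan at the reserved port of $d$. Condition (1) follows from (P1). By Lemma 7, all inner faces at $d$ become ready. We check that $P-d$ is prepared.

- The vertex $u_1$ inherits the home track of the departing vertex $d$, and $u_2,\dots,u_r$ have new home tracks. This gives (P1).
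- Condition (P2) holds by construction.
- For the new boundary vertices, (P3) holds because $M(u_1)=L(u_0)$ and $M(u_k)=L(u_1)$ for $k\ge2$.
- Let $v\ne d$ be an old non-root boundary vertex. The track $M(v)$ is not new. It is not $L(d)$ either, by (P1) and (P3), because $d$ is last on its side. So (P3) persists for $v$.

In both cases, complete $P-d$ by induction.

**Cut.** Give $x$ a fresh interval, whose track is $L(x)$. Also give it a dot in a window for $a_i$ on $L(a_i)$. This represents $a_ix$. Assign the spare port of $x$ to the face $xa_pb_q$. The three home tracks of this face are distinct, so it is ready.

The patches $P_0,P_a,P_b$ are prepared. Conditions (P1) and (P2) are immediate. In $P_0$, condition (P3) holds for $x$ because $M(x)=L(a_i)$. It persists for the other vertices of $P_0$, since all vertices earlier than them remain and $L(x)$ is new. In each of $P_a$ and $P_b$, the boundary vertices other than $x$ come from a single side of $P$. Their home tracks are distinct from those of all other vertices of that side, so (P3) is inherited.

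Complete the three patches by induction. Their non-root vertices are disjoint and windows survive, so completing one leaves the others prepared.

Only the edge $a_pb_q$ remains. The first operation on $P_a$ is necessarily the removal of $a_p$, with $u_0=x$. It is not exceptional, since $x\notin\{h,c\}$. So it gives $a_p$ a dot in a window for $x$ on $L(x)$. In the same way, the first operation on $P_b$ gives $b_q$ such a dot. Each of these two dots meets only the interval of $x$. Move the dot of $b_q$ so that it coincides with the dot of $a_p$. This represents $a_pb_q$, keeps $a_px$ and $b_qx$ represented, and creates no other intersection.

This proves the claim and the proposition. ∎

**Proof of Theorem 2.** The local track number does not increase on passing to induced subgraphs. We may therefore assume that $G$ is a triangulation.

Give each outer vertex a fresh interval. On a fourth track, give all three outer vertices one common interval. The outer triangle is now represented and ready.

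If $G\ne K_3$, apply Proposition 8 to the core of $G$. Every inner face $f$ of the core is then represented and ready, with its own port. Repeat the procedure inside each $G_f\ne K_3$. Each application leaves the other waiting triangles ready, and it gives intervals only to vertices that had none before. In the end exactly the edges of $G$ are represented, and every vertex lies on at most three tracks. The interval graphs of the individual tracks show that $t_\ell(G)\le3$. ∎
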